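\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\title{\bf The shortest path from Feynman diagrams\\ to stochastic quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benedetti, Chevyrev and Gurau on the equivalence of path integral and stochastic quantization for scalar Euclidean field theories. For an individual graph, the proof is one linear change of variables. As in a picture due to Ikehara et al., we read the Schwinger parameters as edge lengths. The stochastic amplitude of a spanning forest is then the part of the Feynman integral on which that forest consists of shortest paths. At the level of the path integral, the proof is one differentiation and leaves no remainder.
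\end{abstract}

\tableofcontents

\section{Introduction}

Parisi and Wu \cite{PW} proposed to compute the correlation functions of a Euclidean field theory by running a Langevin equation in an auxiliary time until it reaches equilibrium; see \cite{DH} for a review. Benedetti, Chevyrev and Gurau \cite{BCG} recently proved that this prescription agrees with the path integral for a scalar theory with a general covariance and a possibly nonlocal interaction. Their theorem has two parts. The first is perturbative: each Feynman amplitude is the sum of the stochastic amplitudes of the spanning forests of its graph. The second is the equivalence for formal path integrals.

This paper gives a simpler proof of both parts.

Our proof of the first part is a change of variables. Write each propagator as an integral over a Schwinger parameter, and regard that parameter as the length of the edge. For almost every choice of lengths, the shortest paths to the external vertices form a spanning forest. This cuts the domain of integration into one cone per forest, and the integral over a cone is the stochastic amplitude of its forest. Earlier graph-by-graph proofs are recursive. H\"uffel and Landshoff \cite{HL} use an induction in momentum space, while \cite{BCG} performs one Taylor interpolation per vertex and then sums over the orderings of the vertex times. The proofs based on the Fokker--Planck equation \cite{FI} or on supersymmetry (see \cite{DH,Kulp}) address the sum of all graphs.

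The geometric idea is due to Ikehara, Ishibashi, Kawai, Mogami, Nakayama and Sasakura \cite[Sec.~2]{IIK}; see also \cite{JR} and \cite[Sec.~3]{Douglas}. As a warm-up for string field theory, they identify the auxiliary time of a point on a $\phi^4$ graph with its distance to the nearest external point. They observe that ties have measure zero, and that cutting the graph where two fronts meet leaves the trees of the Langevin equation. Their discussion is pictorial: it states no identity for individual amplitudes and omits the count of symmetry factors. We supply the exact identity, its proof and that count, in the generality of \cite{BCG}. The description of shortest-path forests that we use is the classical optimality condition \cite{Bellman}, and the associated change of variables also occurs in first-passage percolation, for instance in \cite{DK}. Rivasseau and Wang \cite{RW} split Feynman amplitudes in a similar spirit, using minimal spanning trees.

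For the second part, \cite{BCG} iterates a Gaussian interpolation indefinitely, discards the remainder, and matches the resulting series of recursive trees with a tree solution of the Langevin equation. We keep only their first interpolation and move the starting time of the dynamics along with it. The two derivatives cancel, so there is nothing to iterate. The conclusion is the classical fact that the path integral measure is invariant, which is usually read off from the Fokker--Planck equation \cite{PW,DH}. Our derivation needs neither that equation nor It\^o's formula.

The shorter arguments also give somewhat more:
\begin{itemize}
\item[-] the identity for each graph is exact at finite time, so that the large-time limit and the loss of the initial condition follow by dominated convergence, without a mass gap;
\item[-] the path integral identity has no remainder, and on a finite lattice it is a rigorous non-perturbative statement.
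\end{itemize}
As in \cite{BCG}, the theory is assumed to be regularized, and renormalization is not discussed.

\paragraph{Plan of the paper.} Sec.~\ref{sec:setting} states the theorem and Sec.~\ref{sec:prelim} collects three elementary facts. Sec.~\ref{sec:pert} derives the two perturbative expansions, and Sec.~\ref{sec:graph} proves that they agree. Sec.~\ref{sec:path} treats the path integral and uses no graphs. An example is worked out in the Appendix.

\section{The two quantizations}\label{sec:setting}

Fields are real functions $\phi_x$ on a space $X$, which may be $\mathbb{R}^d$, a manifold or a lattice. A prime denotes the functional gradient and a dot the $L^2(X)$ pairing. The action is $\frac12\,\phi\cdot A\phi+V(\phi)$, where
\[
V(\phi)=\sum_{k\ge1}\frac1k\int_{x^1,\dots,x^k}V(x^1,\dots,x^k)\,\phi_{x^1}\cdots\phi_{x^k}
\]
has cyclically symmetric kernels. The operator $A$ is self-adjoint and positive definite, and its inverse has the heat kernel representation
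\begin{equation}\label{eq:C}
C=A^{-1}=\int_0^\infty\dd\ell\;e^{-\ell A}\;.
\end{equation}
We call $\ell$ a Schwinger parameter.

\paragraph{Path integral quantization.} Let $\mu_C$ be the centered Gaussian measure with covariance $C$. The expectation of an observable $F$ is
\[
\langle F(\phi)\rangle=\int\dd\nu\,F\;,\qquad \dd\nu=\frac1Z\,e^{-V}\dd\mu_C\;,\qquad Z=\int\dd\mu_C\,e^{-V}\;.
\]

\paragraph{Stochastic quantization.} Let $\xi$ be a white noise with $\langle\xi_{t,x}\,\xi_{s,y}\rangle_\xi=2\delta(t-s)\delta_{xy}$, and let $\Phi$ solve
\begin{equation}\label{eq:Langevin}
\partial_t\Phi_t=-A\Phi_t-V'(\Phi_t)+\xi_t\;,\qquad \Phi_{t_{\rm in}}=\psi\;.
\end{equation}
The law of $\Phi_t$ depends only on $\psi$ and on $T=t-t_{\rm in}$, and we write $P_TF(\psi)=\langle F(\Phi_t)\rangle_\xi$. The limits $t\to\infty$ and $t_{\rm in}\to-\infty$ are thus both the limit $T\to\infty$.

\paragraph{Conventions.} It is assumed in \cite{BCG} that a regularization makes all amplitudes well defined, and that the dynamics relaxes to a unique equilibrium. We use these assumptions in the following form.
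\begin{itemize}
\item[(R)] Each Feynman amplitude converges absolutely as an integral over its Schwinger parameters, and these integrals commute with the integrals over positions. For a nonzero initial condition we take $\psi=CJ$, and ask the same of graphs with extra univalent vertices of kernel $J$.
\item[(E)] As $T\to\infty$, the law of $\Phi_t$ converges, together with its moments, to a probability measure independent of $\psi$.
\end{itemize}
When $X$ is finite, (R) holds automatically for every $\psi$. As in \cite{BCG}, a computation with \emph{formal path integrals} is one that uses the rules of Gaussian integration and freely exchanges derivatives, limits and integrals.

\subsection{Main result}

The following statement contains \cite[Theorem~1]{BCG}.

\begin{theorem}[Main theorem]\label{thm:main}
The equality
\begin{equation}\label{eq:main}
\langle\phi_{x^1}\cdots\phi_{x^n}\rangle=\lim_{T\to\infty}\langle\Phi_{t,x^1}\cdots\Phi_{t,x^n}\rangle_\xi
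\end{equation}
holds in the following two senses.
\begin{itemize}
\item[(i)] Under {\rm(R)}, it holds to all orders in the vertex kernels.
\item[(ii)] It holds for formal path integrals. More precisely, for every observable $F$ and every $T<\infty$,
\begin{equation}\label{eq:inv}
\langle F(\phi)\rangle=\int\dd\nu(\psi)\;P_TF(\psi)\;,
\end{equation}
so that the equilibrium measure in {\rm(E)} is $\nu$. This is rigorous, for bounded $F$, whenever $X$ is finite, $V$ is smooth, $Z<\infty$ and the solutions of \eqref{eq:Langevin} do not blow up.
\end{itemize}
\end{theorem}

The graph-by-graph form of (i) is Theorem~\ref{thm:graph} below. In \cite[Sec.~6]{BCG}, the path integral statement is reached by dropping a remainder of order $V^p$ as $p\to\infty$, which gives an equality of formal series in $V$. In that sense it already follows from (i), without (E).

\paragraph{Outline of proof.} For (i), we write both expansions as sums over the same graphs with the same weights. We then replace the vertex times of a stochastic diagram by their differences along the forest edges. The integrand becomes the Feynman integrand, and the domains of integration tile the space of Schwinger parameters. For (ii), we show that the right-hand side of \eqref{eq:inv} has zero derivative in $T$.

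\section{Preliminaries}\label{sec:prelim}

\subsection{Shortest paths}

Let $G$ be a finite graph with edge set $E$, loops and multiple edges being allowed. Its vertices are external or internal, and every connected component contains an external vertex. A \emph{spanning forest} $\cF\prec G$ is a set of edges without cycles that connects each vertex to exactly one external vertex, its root. We write an edge of $\cF$ as $(v,w)$, where the parent $v$ is the end closer to the root.

Give the edges lengths $\ell\in(0,\infty)^E$. Let $d_v$ be the distance in $G$ from $v$ to the set of external vertices. For a given forest $\cF$, let $h_v$ be the length of the path in $\cF$ from $v$ to its root, and define the cone
\[
K_\cF=\big\{\ell\in(0,\infty)^E:\ \ell_e>|h_v-h_w|\ \text{ for every edge } e=\{v,w\}\notin\cF\big\}\;.
\]

\begin{lemma}\label{lem:cones}
Almost every $\ell$ lies in exactly one of the cones $K_\cF$. On $K_\cF$ one has $h_v=d_v$ for all $v$.
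\end{lemma}

\begin{proof}
If $\ell\in K_\cF$, then $h$ vanishes at the external vertices and changes by at most $\ell_e$ along each edge $e$. Every path from $v$ to an external vertex therefore has length at least $h_v$. Hence $h_v=d_v$, and the paths of $\cF$ are shortest paths.

Outside finitely many hyperplanes, distinct sets of edges have distinct total lengths, so each vertex has a unique shortest path to the set of external vertices. A final segment of such a path is again shortest, so these paths form a spanning forest $\cF$. By the first paragraph, no other cone can contain $\ell$. For $e=\{v,w\}\notin\cF$ the triangle inequality gives $\ell_e\ge|d_v-d_w|$, and equality would put $e$ on a shortest path. Thus $\ell\in K_\cF$.
\end{proof}

\subsection{Gaussian interpolation}

Let $\phi^1,\phi^2$ be jointly Gaussian, each with law $\mu_C$, with a symmetric cross covariance $B_r$ depending on a parameter $r$. The standard change of covariance formula \cite[Ch.~9]{GJ} reads
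\begin{equation}\label{eq:Gauss}
\partial_r\big\langle f(\phi^1)\,g(\phi^2)\big\rangle=\big\langle g'(\phi^2)\cdot(\partial_rB_r)f'(\phi^1)\big\rangle\;.
\end{equation}
It follows by differentiating the representation of the average as
\[
\Big[e^{\frac12\delta_1\cdot C\delta_1+\delta_1\cdot B_r\delta_2+\frac12\delta_2\cdot C\delta_2}f(\phi^1)\,g(\phi^2)\Big]_{\phi^1=\phi^2=0}\;,\qquad \delta_i=\frac{\delta}{\delta\phi^i}\;.
\]
For finite $X$ and a nondegenerate joint covariance, \eqref{eq:Gauss} holds for all bounded $C^1$ functions with bounded gradients. Indeed, the joint density satisfies $\partial_r\rho=\delta_1\cdot(\partial_rB_r)\delta_2\,\rho$, and one integrates by parts once in each variable.

\subsection{The free dynamics}

The solution of \eqref{eq:Langevin} with $V=0$ and $\psi=0$ is the Gaussian process $\eta_t=\int_{t_{\rm in}}^t\dd u\,e^{-(t-u)A}\xi_u$. Its covariance is
\begin{equation}\label{eq:cov}
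\langle\eta_t\,\eta_s\rangle_\xi=2\int_{t_{\rm in}}^{\min(t,s)}\dd u\;e^{-(t+s-2u)A}=\int_{|t-s|}^{t+s-2t_{\rm in}}\dd\ell\;e^{-\ell A}\;.
\end{equation}
In terms of $\eta$, the full equation \eqref{eq:Langevin} becomes
\begin{equation}\label{eq:mild}
\Phi_t=\eta_t+e^{-(t-t_{\rm in})A}\psi-\int_{t_{\rm in}}^t\dd u\;e^{-(t-u)A}\,V'(\Phi_u)\;.
\end{equation}
We also allow $t_{\rm in}=-\infty$, with the $\psi$ term omitted. In that case $\eta_t$ has law $\mu_C$ for every $t$.

\section{The perturbative expansions}\label{sec:pert}

\subsection{The Feynman expansion}

A \emph{labeled Feynman graph} $G$ has $n$ external vertices, each with one half-edge, at the positions $x^1,\dots,x^n$. It has internal vertices $v=1,\dots,p$, and $v$ has $k_v$ numbered half-edges at positions $x_v^1,\dots,x_v^{k_v}$. The edges form a pairing of all the half-edges, such that every component contains an external vertex. Writing $x_e,y_e$ for the positions at the two ends of an edge $e$, we set
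\begin{equation}\label{eq:IG}
I_G(\ell)=\int\prod_{v,j}\dd x_v^j\;\prod_{e\in E}\big(e^{-\ell_eA}\big)_{x_ey_e}\prod_{v=1}^p\big(-V(x_v^1,\dots,x_v^{k_v})\big)\;.
\end{equation}
By \eqref{eq:C}, the Feynman amplitude is $\cA(G)=\int_{(0,\infty)^E}\dd\ell\,I_G(\ell)$, and $I_G$ is integrable by (R).

Expand $e^{-V}$ and apply Wick's theorem. The components without external vertices factor out and cancel against $Z$, leaving
\begin{equation}\label{eq:Feynman}
\langle\phi_{x^1}\cdots\phi_{x^n}\rangle=\sum_G\omega(G)\,\cA(G)\;,\qquad \omega(G)=\frac1{p!\,k_1\cdots k_p}\;.
\end{equation}

\subsection{The stochastic expansion}

Let $\psi=0$ and $0<T\le\infty$. Substituting \eqref{eq:mild} into itself expresses $\Phi_{t,x}$ as a sum over ordered rooted trees, each with coefficient one. The root is an external vertex at time $t$. An internal vertex $v$ carries a kernel $-V$ and a time $t_v$, which is integrated from $t_{\rm in}$ to the time of its parent. Its first half-edge is joined to the parent by a heat kernel whose parameter is the difference of the two times. Every unjoined half-edge carries a factor $\eta$ at the time of its vertex.

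Averaging a product of $n$ trees pairs the factors $\eta$ into further edges, each carrying the covariance \eqref{eq:cov}. Each resulting term is a graph $G$ with a spanning forest $\cF$. Put $h_v=t-t_v$, so that $h_v=0$ at the external vertices. The value of the term is
\begin{equation}\label{eq:AT}
\cA_T(G,\cF)=\int_{(0,T)^p}\dd h\prod_{(v,w)\in\cF}\mathbf 1_{h_w>h_v}\;\Bigg(\prod_{e=\{v,w\}\notin\cF}\int_{|h_v-h_w|}^{2T-h_v-h_w}\dd\ell_e\Bigg)\,I_G(\ell)\;,
\end{equation}
where $\ell_e=h_w-h_v$ for $e=(v,w)\in\cF$.

To find the weights, label each term. Number its internal vertices arbitrarily, and number the half-edges of each vertex in their cyclic order, starting anywhere. There are $p!\,k_1\cdots k_p$ labelings, and by cyclic symmetry of the kernels they all give the same value. Each labeled pair $\cF\prec G$ comes from exactly one labeled term: cut the edges outside $\cF$, and list the half-edges of each vertex cyclically, starting from the one that points to its parent. Therefore
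\begin{equation}\label{eq:stoch}
\langle\Phi_{t,x^1}\cdots\Phi_{t,x^n}\rangle_\xi=\sum_G\omega(G)\sum_{\cF\prec G}\cA_T(G,\cF)\;.
\end{equation}

\subsection{The identity for a single graph}

\begin{theorem}\label{thm:graph}
For $0<T\le\infty$, let $D_T$ be the set of $\ell\in(0,\infty)^E$ such that $d_v+\ell_e+d_w<2T$ for every edge $e=\{v,w\}$ of $G$. Under {\rm(R)},
\begin{equation}\label{eq:graph}
\sum_{\cF\prec G}\cA_T(G,\cF)=\int_{D_T}\dd\ell\;I_G(\ell)\;.
\end{equation}
In particular, $\sum_{\cF\prec G}\cA_\infty(G,\cF)=\cA(G)$.
\end{theorem}

The last assertion is \cite[Theorem~2]{BCG}. Indeed, for $T=\infty$ each $\ell_e$ integral in \eqref{eq:AT} gives the noise propagator $e^{-|t_v-t_w|A}/A$ of that paper. Its combinatorial maps are our graphs with the internal labels forgotten and the cyclic orders kept, which changes neither the amplitudes nor the spanning forests.

\section{Proof of Theorems~\ref{thm:graph} and \ref{thm:main}(i) by a change of variables}\label{sec:graph}

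\begin{proof}[Proof of Theorem~\ref{thm:graph}]
In \eqref{eq:AT}, replace each variable $h_w$ by the length $\ell_e=h_w-h_v$ of the edge joining $w$ to its parent $v$. This substitution is triangular with unit Jacobian, and $h_w$ becomes the length of the path in $\cF$ from $w$ to its root.

The indicator functions and the lower limits now say that $\ell\in K_\cF$. The upper limits say that $h_v+\ell_e+h_w<2T$ for every edge; for a forest edge $(v,w)$ this is the condition $h_w<T$. Since $h=d$ on $K_\cF$, we obtain
\[
\cA_T(G,\cF)=\int_{K_\cF\cap D_T}\dd\ell\;I_G(\ell)\;.
\]
Summing over $\cF$ and using Lemma~\ref{lem:cones} gives \eqref{eq:graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The sets $D_T$ increase to $(0,\infty)^E$, so \eqref{eq:graph} tends to $\cA(G)$ by dominated convergence. Only finitely many graphs contribute to a given monomial in the kernels. Comparing \eqref{eq:Feynman} with \eqref{eq:stoch} proves \eqref{eq:main} for $\psi=0$.

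For $\psi=CJ$, equation \eqref{eq:mild} produces finitely many additional terms at each order. In each of them, at least one factor $\eta$, at a vertex $v$ say, is replaced by
\[
e^{-(T-h_v)A}\psi=\int_{T-h_v}^\infty\dd\ell\;e^{-\ell A}J\;.
\]
Regard every such factor as an edge to a new univalent vertex with kernel $J$, and call the enlarged graph $G'$. The same substitution writes the term, up to sign, as an integral of $I_{G'}$. On the domain of this integral, the new edge and the path from $v$ to its root have total length $\ell+h_v>T$. The term is thus bounded by $\int_{\sum_e\ell_e>T}\dd\ell\,|I_{G'}(\ell)|$, which tends to zero.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:graph} uses no property of $I_G$ except integrability. It applies equally to $\prod_e(e^{-\ell_eA})_{x_ey_e}$ at fixed positions. The identity therefore holds already for the position space integrands, whatever the vertex kernels, wherever \eqref{eq:C} converges absolutely.
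\end{remark}

\begin{remark}
Subdividing the cones according to the order of the distances $d_v$ gives the totally ordered terms of \cite[Sec.~5]{BCG}. The iteration in that proof thus visits the vertices as Dijkstra's algorithm \cite{Dijkstra} does. Lemma~\ref{lem:cones} avoids the iteration by characterizing its output.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}(ii) by a single interpolation}\label{sec:path}

In this section $\eta$ is the stationary free process, with $t_{\rm in}=-\infty$. Fix $t$. For $s\le t$, let $\Phi^s$ be the solution of the Langevin equation that starts at time $s$ from the value $\eta_s$. The first two terms of \eqref{eq:mild} then combine into the stationary process, so
\begin{equation}\label{eq:Phis}
\Phi^s_u=\eta_u-\int_s^u\dd\tau\;e^{-(u-\tau)A}\,V'(\Phi^s_\tau)\;,\qquad s\le u\le t\;.
\end{equation}

\paragraph{The interpolation.} Write $F_s=P_{t-s}F$, and for $r\le s\le t$ set
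\begin{equation}\label{eq:H}
H(r,s)=\big\langle e^{-V(\eta_r)}F(\Phi^s_t)\big\rangle_\xi=\big\langle e^{-V(\eta_r)}F_s(\eta_s)\big\rangle_\xi\;.
\end{equation}
The two expressions agree because the noise after time $s$ is independent of $(\eta_r,\eta_s)$. Since $\eta_s$ has law $\mu_C$, we have $H(s,s)=Z\int\dd\nu\,P_{t-s}F$, which equals $Z\langle F(\phi)\rangle$ at $s=t$. To prove \eqref{eq:inv}, it suffices to show that $\partial_rH+\partial_sH=0$ at $r=s$.

By \eqref{eq:cov}, the cross covariance of $\eta_r$ and $\eta_s$ has $r$-derivative $e^{-(s-r)A}$. Applying \eqref{eq:Gauss} to the second expression in \eqref{eq:H} gives
\begin{equation}\label{eq:dr}
\partial_rH=-\big\langle e^{-V(\eta_r)}\,F_s'(\eta_s)\cdot e^{-(s-r)A}V'(\eta_r)\big\rangle_\xi\;.
\end{equation}
For the $s$-derivative we use the first expression. By \eqref{eq:Phis}, $Y_u=\partial_s\Phi^s_u$ solves the linear Volterra equation
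\[
Y_u=e^{-(u-s)A}V'(\eta_s)-\int_s^u\dd\tau\;e^{-(u-\tau)A}\,V''(\Phi^s_\tau)\,Y_\tau\;.
\]
By \eqref{eq:mild}, the derivative of $\Phi^s_u$ with respect to its initial value, in the direction $V'(\eta_s)$, solves the same equation. The two derivatives therefore coincide. Averaging over the noise after time $s$, we get
\begin{equation}\label{eq:ds}
\partial_sH=\big\langle e^{-V(\eta_r)}\,F_s'(\eta_s)\cdot V'(\eta_s)\big\rangle_\xi\;.
\end{equation}
At $r=s$, \eqref{eq:dr} and \eqref{eq:ds} cancel, which proves \eqref{eq:inv}. Under (E), $P_TF(\psi)$ tends to a constant as $T\to\infty$, and \eqref{eq:inv} identifies this constant as $\langle F(\phi)\rangle$. This completes the proof for formal path integrals.

\paragraph{Justification for finite $X$.} Suppose first that $F$ and $V$ are smooth and compactly supported. The paths of $\eta$ are continuous, and $\chi=\Phi-\eta$ solves the ordinary differential equation
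\[
\dot\chi_u=-A\chi_u-V'(\eta_u+\chi_u)\;.
\]
The right-hand side and its derivative in $\chi$ are continuous, so the solution is a $C^1$ function of its initial time and value \cite[Ch.~V, Theorem~3.1]{Hartman}. Since $V'$ and $V''$ are bounded, Gronwall's inequality bounds both derivatives of $\Phi$ used above by deterministic constants, for bounded $t-s$. We may thus differentiate under the averages. For $r<s$ the pair $(\eta_r,\eta_s)$ is nondegenerate, so \eqref{eq:dr} and \eqref{eq:ds} hold there. Their right-hand sides, and $H$ itself, are continuous up to $r=s$. Integrating along the line $r=s-\varepsilon$ and letting $\varepsilon\to0$ gives \eqref{eq:inv}.

For general $V$, apply this to $\zeta_LV$, where $0\le\zeta_L\le1$ is smooth, compactly supported and equal to one on the ball of radius $L$. A solution that does not blow up is unaffected on $[t_{\rm in},t]$ once $L$ is large, and $e^{-\zeta_LV}\le1+e^{-V}$. Dominated convergence gives \eqref{eq:inv} for $V$. Smooth compactly supported functions determine a measure, so \eqref{eq:inv} extends to all bounded measurable $F$. Under (E), dominated convergence as $T\to\infty$ shows that the equilibrium measure is $\nu$, and \eqref{eq:main} follows. \qed

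\begin{remark}
For finite $X$ and smooth convex $V$, such as the lattice $\phi^4$ interaction with positive coupling, the remaining hypotheses hold by a standard argument. The measure $\nu$ exists and has all moments, because $V$ lies above an affine function. Monotonicity of $V'$ gives $\chi\cdot\dot\chi\le|\chi|\,|V'(\eta)|$, which excludes blow-up. It also shows that two solutions with the same noise approach each other at least as fast as $e^{-mT}$, where $m>0$ is the least eigenvalue of $A$. Start one of them from $\nu$. It keeps the law $\nu$ by \eqref{eq:inv}, and (E) follows.
\end{remark}

\appendix

\section{The sunset graph}

The sunset graph has two external edges, of lengths $a$ and $b$, and three parallel internal edges, of lengths $c_1,c_2,c_3$. Let $c=\min_ic_i$. Naming the edges by their lengths, the seven spanning forests and their cones are
\[
\begin{array}{ll}
\{a,b\}: & |a-b|<c\;,\\[2pt]
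\{a,c_i\}: & b-a>c\ \text{ and $c_i$ is the smallest of the three},\\[2pt]
\{b,c_i\}: & a-b>c\ \text{ and $c_i$ is the smallest of the three}.
\end{array}
\]
These tile $(0,\infty)^5$ up to a null set. As a check, let $X$ be a point, $A=1$ and $V=\phi^4/4$, so that $\cA(G)=1$. Formula \eqref{eq:AT} gives
\begin{align*}
\cA_\infty(G,\{a,b\})&=\int_{h_1,h_2>0}\dd h\;e^{-h_1-h_2-3|h_1-h_2|}=\frac14\;,\\
\cA_\infty(G,\{a,c_i\})=\cA_\infty(G,\{b,c_i\})&=\int_{0<h_1<h_2}\dd h\;e^{-h_1-h_2-3(h_2-h_1)}=\frac18\;.
\end{align*}
These are the probabilities of the cones for independent exponential lengths, and $\frac14+6\cdot\frac18=1$.

\begin{thebibliography}{99}

\bibitem{PW} G.~Parisi and Y.-S.~Wu, \emph{Perturbation theory without gauge fixing}, Sci. Sin. \textbf{24} (1981) 483.

\bibitem{DH} P.~H.~Damgaard and H.~H\"uffel, \emph{Stochastic quantization}, Phys. Rep. \textbf{152} (1987) 227.

\bibitem{BCG} D.~Benedetti, I.~Chevyrev and R.~Gurau, \emph{From path integral quantization to stochastic quantization: a pedestrian's journey}, arXiv:2603.10761.

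\bibitem{HL} H.~H\"uffel and P.~V.~Landshoff, \emph{Stochastic diagrams and Feynman diagrams}, Nucl. Phys. B \textbf{260} (1985) 545.

\bibitem{FI} E.~Floratos and J.~Iliopoulos, \emph{Equivalence of stochastic and canonical quantization in perturbation theory}, Nucl. Phys. B \textbf{214} (1983) 392.

\bibitem{Kulp} J.~Kulp, \emph{Dear Quantizers, Stochastic $\approx$ Brane}, arXiv:2609.38209.

\bibitem{IIK} M.~Ikehara, N.~Ishibashi, H.~Kawai, T.~Mogami, R.~Nakayama and N.~Sasakura, \emph{A note on string field theory in the temporal gauge}, arXiv:hep-th/9409101.

\bibitem{JR} A.~Jevicki and J.~Rodrigues, \emph{Loop space Hamiltonians and field theory of non-critical strings}, arXiv:hep-th/9312118.

\bibitem{Douglas} M.~R.~Douglas, \emph{Stochastic master fields}, arXiv:hep-th/9411025.

\bibitem{Bellman} R.~Bellman, \emph{On a routing problem}, Quart. Appl. Math. \textbf{16} (1958) 87.

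\bibitem{DK} P.~S.~Dey and D.~Kim, \emph{Mean-field fluctuations for first-passage percolation with symmetric kernels}, arXiv:2611.17234.

\bibitem{RW} V.~Rivasseau and Z.~Wang, \emph{How to resum Feynman graphs}, arXiv:1304.5913.

\bibitem{GJ} J.~Glimm and A.~Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed., Springer, 1987.

\bibitem{Dijkstra} E.~W.~Dijkstra, \emph{A note on two problems in connexion with graphs}, Numer. Math. \textbf{1} (1959) 269.

\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations}, 2nd ed., SIAM, 2002.

\end{thebibliography}

\end{document}
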